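\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[utf8]{inputenc}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MB}{\mathcal{M}^{\mathcal{B}}}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Kosz's theorem]{On the failure of differentiation in the infinite-dimensional torus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kosz's theorem that no translation-invariant basis of intervals in the infinite torus $\TT^\omega$ differentiates $L^\infty(\TT^\omega)$. The argument also strengthens the theorem: it produces an open set of arbitrarily small measure whose upper density is $1$ at every point.
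\end{abstract}

\maketitle

\section{Introduction}

Intervals differentiate bounded functions in every finite-dimensional torus. Answering a question of Zygmund, Jessen \cite{J1,J2} showed that they fail to do so in the infinite torus $\TT^\omega$. One may then ask whether differentiation can be restored by allowing fewer intervals.

Building on work of Rubio de Francia \cite{RDF}, Fern\'andez and Roncal \cite{FR} studied a dyadic basis $\RRR_0$, which differentiates $L^1(\TT^\omega)$, and the \emph{Rubio de Francia basis} $\RRR$, made of all translates of the members of $\RRR_0$. They adapted Jessen's counterexample to a basis slightly larger than $\RRR$ and asked about $\RRR$ itself. The answer was found by Kosz \cite{K}.

\begin{theorem}[Kosz]\label{thm:R}
There is a bounded measurable function on $\TT^\omega$ whose integral is not differentiated by $\RRR$.
\end{theorem}

In fact, \cite[Theorem~3.3]{K} applies to any translation-invariant basis of intervals. It gives a set of arbitrarily small measure whose upper density is at least $e^{-8}$ almost everywhere. The proof combines a binomial tail estimate, an overlap estimate for shifted boxes, and a packing of dilated boxes. These steps handle a fixed proportion of the points. The construction is then repeated on disjoint blocks of coordinates, so that the second Borel--Cantelli lemma applies. This is the only earlier proof of the general statement known to us. The later papers \cite{KMPRR,KRR,FKR} construct rectangular bases with prescribed ranges of maximal inequalities or of differentiation.

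Our purpose is to replace these steps by one observation. For every small interval $Q$ there is a continuous homomorphism $\varphi\colon\TT^\omega\to\TT$ which maps $Q$ \emph{onto} $\TT$, but maps \emph{most} of $Q$ into a short arc. The preimage of this arc has small measure and nearly fills $Q$. It therefore nearly fills every translate of $Q$ by an element of $\ker\varphi$, and these translates cover the whole torus. In this way we obtain Theorem~\ref{thm:main}, which is Kosz's general theorem with $1$ in place of $e^{-8}$ and with no exceptional set.

The concentration we use is classical: by the weak law of large numbers, most of a high-dimensional cube lies close to the hyperplane bisecting its diagonal. Chebyshev's inequality for a sum over many coordinates is also used in \cite[Lemma~3.4]{K}, there to count the coordinates of a point that fall outside a box. Related counting arguments appear in the work of Aldaz \cite{Al} and Aubrun \cite{Au} on maximal functions over cubes. The simplification comes from applying the inequality to a homomorphism, whose kernel supplies the covering.

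Section~2 fixes the notation and Section~3 contains the proof, which uses no result of the papers cited above. Section~4 records a consequence for maximal operators.

\section{Preliminaries}

We write $\TT=\RR/\ZZ$ and let $\|t\|$ be the distance from $t$ to the nearest integer. The group $\TT^\omega=\TT\times\TT\times\cdots$ carries the product $m$ of Lebesgue measures and the metric
$$
\rho(g,h)=\sum_{i=1}^\infty 2^{-i}\|g_i-h_i\|.
$$
Both are invariant under translations.

An \emph{interval} is a product $Q=\prod_{i\in\NN}I_i$ of arcs of positive length, all but finitely many of which equal $\TT$. These arcs are the \emph{sides} of $Q$, and they may or may not contain their endpoints. Varying only the $i$th coordinate shows that
\begin{equation}\label{eq:diam}
\min\{|I_i|,1/2\}\le 2^i\diam(Q),\qquad i\in\NN.
\end{equation}

As in \cite{K}, our bases are non-centered. Given a collection $\BB$ of intervals, we write $Q_n\Rightarrow g$ if $Q_n\in\BB$ and $g\in\overline{Q_n}$ for all $n$, and $\diam(Q_n)\to0$. Put $f_Q=m(Q)^{-1}\int_Qf\,dm$. Then $\BB$ \emph{differentiates the integral of} $f$ if, for almost every $g$, we have $f_{Q_n}\to f(g)$ whenever $Q_n\Rightarrow g$. It \emph{differentiates} $L^\infty(\TT^\omega)$ if this is so for all $f\in L^\infty(\TT^\omega)$.

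Finally, let $\TT^{n,\omega}$ be the product of the factors of $\TT^\omega$ after the $n$th. The basis $\RRR$ consists of all translates of the intervals $V_1=(0,\frac12)\times\TT^{1,\omega}$ and, for $n\in\NN$,
$$
V_{n^2+j}=
\begin{cases}
(0,2^{-n})^n\times(0,2^{-j})\times\TT^{n+1,\omega}, & 1\le j\le n,\\[2pt]
(0,2^{-n-1})^{j-n}\times(0,2^{-n})^{2n+1-j}\times\TT^{n+1,\omega}, & n<j\le 2n+1.
\end{cases}
$$
In particular, $V_{n^2}=(0,2^{-n})^n\times\TT^{n,\omega}$ has diameter less than $2^{1-n}$.

\section{On translation-invariant bases of intervals}

We work under the hypotheses of \cite[Theorem~3.3]{K}:
\begin{enumerate}[label=(B\arabic*)]
\item $\BB$ consists of intervals,
\item every translate of a member of $\BB$ belongs to $\BB$,
\item $\BB$ has members of arbitrarily small diameter.
\end{enumerate}
They hold for $\RRR$, so Theorem~\ref{thm:R} is a special case of the following result.

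\begin{theorem}\label{thm:main}
Suppose that $\BB$ satisfies {\rm (B1)--(B3)}, and let $\epsilon>0$. There is an open set $A\subset\TT^\omega$ with $m(A)<\epsilon$ such that for every $g\in\TT^\omega$ one can find intervals $Q_n\in\BB$ containing $g$ with
$$
Q_n\Rightarrow g\qquad\text{and}\qquad\lim_{n\to\infty}(\chi_A)_{Q_n}=1.
$$
Consequently, $\BB$ fails to differentiate $L^\infty(\TT^\omega)$.
\end{theorem}

We first treat a single scale.

\begin{lemma}\label{lem:main}
Suppose that $\BB$ satisfies {\rm (B1)--(B3)}, and let $0<\delta<\frac12$. There is an open set $A_\delta$ with $m(A_\delta)=2\delta$ such that every $g\in\TT^\omega$ lies in some $B\in\BB$ with
$$
\diam(B)<\delta\qquad\text{and}\qquad(\chi_{A_\delta})_B\ge1-\delta.
$$
\end{lemma}

\begin{proof}
Fix an integer $N\ge\delta^{-3}$. By (B3) and \eqref{eq:diam}, there is $Q\in\BB$ with $\diam(Q)<\delta$ whose first $N$ sides have lengths $r_1,\dots,r_N\le1/N$. By (B2), we may assume that all sides of $Q$ are centered at $0$. Let $k_i$ be the least positive integer with $k_ir_i>1/N$, so that
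\begin{equation}\label{eq:k}
\frac1N<k_ir_i\le\frac2N,\qquad i=1,\dots,N.
\end{equation}
Define a continuous homomorphism $\varphi\colon\TT^\omega\to\TT$ and an open set $A_\delta$ by
$$
\varphi(x)=k_1x_1+\dots+k_Nx_N,\qquad A_\delta=\{x\in\TT^\omega:\|\varphi(x)\|<\delta\}.
$$
Each section of $A_\delta$ in the variable $x_1$ consists of $k_1$ disjoint arcs of length $2\delta/k_1$. Hence $m(A_\delta)=2\delta$.

\emph{Most of $Q$ lies in $A_\delta$.} For $x\in Q$ and $i\le N$, regard $x_i$ as a real number in $[-r_i/2,r_i/2]$. With respect to the normalized measure on $Q$, the variables $k_ix_i$ are independent and have mean zero, and $|k_ix_i|\le1/N$ by \eqref{eq:k}. Their real sum $S$ therefore satisfies $(S^2)_Q\le1/N$. On $Q\setminus A_\delta$ we have $|S|\ge\|\varphi\|\ge\delta$, so
\begin{equation}\label{eq:cheb}
\frac{m(Q\setminus A_\delta)}{m(Q)}\le\frac{(S^2)_Q}{\delta^2}\le\frac1{N\delta^2}\le\delta.
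\end{equation}

\emph{The image $\varphi(Q)$ is all of $\TT$.} For $|t|<\frac12$, the point $(tr_1,\dots,tr_N,0,0,\dots)$ belongs to $Q$ and is mapped to $t\sum_{i=1}^Nk_ir_i$ modulo $1$. These values exhaust $\TT$, because $\sum_{i=1}^Nk_ir_i>1$ by \eqref{eq:k}.

Now let $g\in\TT^\omega$. Choose $q\in Q$ with $\varphi(q)=\varphi(g)$, and put $h=g-q$. The interval $B=h+Q$ belongs to $\BB$, contains $g$, and has diameter less than $\delta$. Since $\varphi(h)=0$, we have $h+A_\delta=A_\delta$. Thus $(\chi_{A_\delta})_B=(\chi_{A_\delta})_Q\ge1-\delta$ by \eqref{eq:cheb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\epsilon<1$. Let $\delta_n=2^{-n-2}\epsilon$ and $A=\bigcup_{n\ge1}A_{\delta_n}$. Then $A$ is open and $m(A)\le\sum_{n\ge1}2\delta_n=\epsilon/2$. For any $g$ and $n$, Lemma~\ref{lem:main} gives $Q_n\in\BB$ containing $g$ with $\diam(Q_n)<\delta_n$ and $(\chi_A)_{Q_n}\ge1-\delta_n$. Hence $Q_n\Rightarrow g$ and $(\chi_A)_{Q_n}\to1$. This limit differs from $\chi_A(g)$ on the complement of $A$, which has positive measure.
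\end{proof}

For $\BB=\RRR$ the construction is explicit. One can take for $Q$ a translate of $V_{N^2}$, and then
$$
A_\delta=\{x\in\TT^\omega:\|k(x_1+\dots+x_N)\|<\delta\},\qquad N=\lceil\delta^{-3}\rceil,\quad k=\lfloor2^N/N\rfloor+1.
$$

\section{Maximal operators on $\TT^\omega$}

Consider the maximal operator
$$
\MB f(g)=\sup\{|f_B|:B\in\BB,\ g\in\overline B\}.
$$
For $\BB=\RRR$, Kosz \cite[Proposition~3.1]{K} showed that it is not of weak type $(1,1)$. In \cite{KMPRR} the restricted weak type $(p,p)$ inequality was shown to fail for all finite $p$, for the measure $m$ as well as for Muckenhoupt and reverse H\"older weights. Since Theorem~\ref{thm:main} has no exceptional set, it covers all these cases at once.

\begin{proposition}\label{prop:max}
Suppose that $\BB$ satisfies {\rm (B1)--(B3)}. Let $\mu$ be a Borel probability measure on $\TT^\omega$, and let $\epsilon>0$. There is an open set $U$ with $\mu(U)<\epsilon$ and $\MB\chi_U\equiv1$. In particular, $\MB$ is not of restricted weak type $(p,p)$ with respect to $\mu$ for any $p\in[1,\infty)$.
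\end{proposition}

\begin{proof}
The set $A$ from Theorem~\ref{thm:main} satisfies $\MB\chi_A\equiv1$, and by (B2) so does each of its translates. Fubini's theorem gives
$$
\int_{\TT^\omega}\mu(h+A)\,dm(h)=m(A)<\epsilon,
$$
so $\mu(U)<\epsilon$ for some translate $U=h+A$. A restricted weak type inequality $\lambda^p\mu(\{\MB\chi_U>\lambda\})\le C\mu(U)$, taken at $\lambda=\frac12$, would then give $2^{-p}\le C\epsilon$ for every $\epsilon>0$, which is impossible.
\end{proof}

We close by noting that, like the argument in \cite{K}, ours needs the freedom to place $g$ away from the center of $Q_n$. It makes no claim about bases in which each interval must be centered at the given point.

\begin{thebibliography}{99}

\bibitem{Al} J. M. Aldaz, \emph{The weak type $(1,1)$ bounds for the maximal function associated to cubes grow to infinity with the dimension}, Ann. of Math. (2) 173 (2011), 1013--1023.

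\bibitem{Au} G. Aubrun, \emph{Maximal inequality for high-dimensional cubes}, Confluentes Math. 1 (2009); arXiv:0902.4305.

\bibitem{FR} E. Fern\'andez and L. Roncal, \emph{A decomposition of Calder\'on--Zygmund type and some observations on differentiation of integrals on the infinite-dimensional torus}, Potential Anal. 53 (2020); arXiv:2001.01499.

\bibitem{FKR} M. Fraccaroli, D. Kosz and L. Roncal, \emph{On differentiation of integrals in Lebesgue spaces}, arXiv:2505.05425.

\bibitem{J1} B. Jessen, \emph{A remark on strong differentiation in a space of an infinite number of dimensions}, Mat. Tidsskr. B (1950).

\bibitem{J2} B. Jessen, \emph{On strong differentiation}, Mat. Tidsskr. B (1952).

\bibitem{K} D. Kosz, \emph{On differentiation of integrals in the infinite-dimensional torus}, Studia Math. 258 (2021), 103--119; arXiv:2003.01633.

\bibitem{KMPRR} D. Kosz, J. C. Mart\'inez-Perales, V. Paternostro, E. Rela and L. Roncal, \emph{Maximal operators on the infinite-dimensional torus}, Math. Ann. (2023); arXiv:2109.04811.

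\bibitem{KRR} D. Kosz, G. Rey and L. Roncal, \emph{Weak-type maximal function estimates on the infinite-dimensional torus}, Math. Z. (2023); arXiv:2211.11641.

\bibitem{RDF} J. L. Rubio de Francia, \emph{Nets of subgroups in locally compact groups}, Comment. Math. Prace Mat. 20 (1978), 453--466.

\end{thebibliography}

\end{document}
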